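\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm-main}{Main Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Le}{{\rm Le}}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\bp}{{\bf p}}

\begin{document}
\title{Cellular flames far from the onset of instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonplanar travelling waves of the thermo-diffusive combustion system without assuming that the parameters are close to a bifurcation point. For the model with stepwise kinetics and two free interfaces, Addona, Brauner, Lorenzi and Zhang proved that the planar flame in a strip is unstable for $0<\Le<\Le_c$. We prove that a cellular flame exists in this whole range. For Arrhenius kinetics with an ignition cut-off and any fixed $\Le<1$, we prove that every strip of width larger than an explicit multiple of $\beta^{-1/2}$ carries a cellular flame when the activation energy $\beta$ is large. For both kinetics we also obtain three-dimensional flames with hexagonal and square symmetry.
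\end{abstract}
\maketitle

\section{Introduction}

When the deficient reactant of a premixed gas diffuses sufficiently faster than heat, a flat flame breaks up into an array of cells \cite{Mar,Siv}. The purpose of this paper is to obtain such arrays as exact travelling waves of the thermo-diffusive system
\begin{equation}\label{sys}
\Theta_t=\Delta\Theta+W,\qquad \Phi_t=\Le^{-1}\Delta\Phi-W,\qquad W=f(\Theta)g(\Phi).
\end{equation}
Here $\Theta$ is the temperature, $\Phi$ is the concentration of the reactant, and $\Le\in(0,1)$ is the Lewis number. We fix an ignition temperature $\theta\in(0,1)$ and consider two kinds of kinetics.
\begin{itemize}
\item[(Z)] \emph{Stepwise, of order zero}: $f=A\chi_{(\theta,\infty)}$ and $g=\chi_{(0,\infty)}$. As in \cite{ABLZ}, the units are such that $A=1/R$, where $R>0$ solves $\theta R=1-e^{-R}$.
\item[(S)] \emph{Smooth, of order one}: $g(\Phi)=\Phi$, while $f\in C^1_b(\R)$ is nondecreasing and is positive exactly on $(\theta,\infty)$.
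\end{itemize}
Case (Z) is the model of \cite{BGKS,BGZ,ABLZ}. Its two free boundaries are the ignition interface $\partial\{\Theta>\theta\}$ and the trailing interface $\partial\{\Phi>0\}$. The value of $f$ at $\theta$ plays no role in the free interface formulation, and we take it to be zero. The main example of (S) is the Arrhenius law
\begin{equation}\label{arr}
f(\Theta)=\beta^2\chi(\Theta)\exp\Big(\frac{\beta(\Theta-1)}{1+\nu(\Theta-1)}\Big)\qquad(\Theta>\theta).
\end{equation}
Here $\nu\in(0,1)$ is fixed, and $\chi\in C^1(\R)$ is a fixed nondecreasing cut-off, positive exactly on $(\theta,\infty)$ and equal to $1$ on $[1,\infty)$.

Let $\T$ be a flat torus of dimension $m\in\{1,2\}$ and $S=\R\times\T$, with coordinates $(x,y)$. The choice $\T=\R/\ell\mathbb Z$ gives the \emph{strip of width $\ell$} with periodic boundary conditions. A \emph{flame} is a triple $(c,\Theta,\Phi)$ with $c>0$, $\Theta\ge0$, $0\le\Phi\le1$ and $\Theta,\Phi\in C^1_b(S)\cap W^{2,r}_{\rm loc}(S)$ for all $r<\infty$, such that
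\begin{equation}\label{tw}
\Delta\Theta+c\Theta_x+W=0,\qquad \Le^{-1}\Delta\Phi+c\Phi_x-W=0\qquad\text{a.e. in }S,
\end{equation}
where $W=f(\Theta)g(\Phi)$ is integrable and not identically zero, and, uniformly in $y$,
\begin{equation}\label{lim}
(\Theta,\Phi)(+\infty,y)=(0,1),\qquad(\Theta,\Phi)(-\infty,y)=(\Theta_-,1-\Theta_-)
\end{equation}
for some constant $\Theta_-\in(0,1]$. Since $W$ is integrable, either $\Theta_-=1$ (complete combustion) or $\Theta_-\le\theta$ (some reactant leaks through the flame). A flame is \emph{planar} if it does not depend on $y$, and \emph{cellular} otherwise.

The existence of planar flames is classical \cite{BNS}. The rigorous results on cellular flames that we know of are perturbative. Glangetas and Roquejoffre \cite{GR} proved that two-dimensional waves bifurcate from the planar one when the activation energy is high and $\Le$ is close to $1$. Local branches have also been found for free boundary and front models \cite{BBL,Lor,AAA}; in \cite{BBL,AAA} they are continued numerically. Nonperturbative results on curved fronts, such as \cite{BCR,HR}, concern problems in which gravity or an imposed flow bends the front. A degree theory for combustion systems in cylinders was developed in \cite{DMV} by a different reformulation.

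For (Z), Addona, Brauner, Lorenzi and Zhang \cite{ABLZ} proved that the planar flame in a wide strip is nonlinearly unstable whenever $0<\Le<\Le_c$. Their simulations settle on steady cellular patterns for Lewis numbers as far from $\Le_c\simeq0.56$ as $0.1$. This raises the question whether cellular flames exist throughout the unstable range. To answer it, set
\begin{equation}\label{mu}
\mu(k)=\frac{1-e^{-(X+Y+1-\Le)R/2}}{\theta RX},\qquad X=\sqrt{1+4k^2},\quad Y=\sqrt{\Le^2+4k^2}.
\end{equation}
The critical number $\Le_c=\Le_c(\ell)$ of \cite{ABLZ} is the root of $\mu(2\pi/\ell)=1$. If $\Le<\Le_0:=R/(2e^R-R-2)$, then $\mu(k)=1$ has exactly one positive root $k_*$. The condition $\Le<\Le_c(\ell)$ is equivalent to $\Le<\Le_0$ and $\ell>\ell_c:=2\pi/k_*$ (Lemma \ref{disp}).

\begin{thm-main}
Assume {\rm(Z)}, with arbitrary $\theta\in(0,1)$ and $\Le\in(0,\Le_0)$.
\begin{enumerate}[\rm(i)]
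\item Every strip of width $\ell>\ell_c$ carries a cellular flame. Equivalently, a cellular flame exists for every $\Le\in(0,\Le_c(\ell))$. It is even in $y$, has a period in $(\ell_c,2\ell_c]$, and its ignition interface is not flat.
\item Let $\T=\R^2/\Lambda$, and let $k_1$ be the smallest nonzero wave number of $\T$. Suppose that $\Lambda$ is hexagonal and $k_*/\sqrt3<k_1<k_*$, or that $\Lambda$ is square and $k_*/\sqrt2<k_1<k_*$. Then there is a cellular flame invariant under the rotation of $\T$ by $\pi/3$, respectively $\pi/2$.
\item There is $\Le_1(\theta)>0$ such that, for $\Le<\Le_1(\theta)$, the flames in {\rm(i)} have $\Theta_-=1$ and a bounded reaction zone.
\end{enumerate}
\end{thm-main}

The flames in (ii) are truly three-dimensional, since a nonconstant function of one linear form in $y$ cannot have these symmetries. The method also applies to the classical kinetics, with $\Le$ at any fixed distance from $1$.

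\begin{thm}\label{thm-arr}
Assume {\rm(S)} with $f$ given by \eqref{arr}. Let $\Le\in(0,1)$, $\delta>0$ and
\[
k_\beta=\tfrac12\sqrt{\beta\,\Le\,(1-\Le)}.
\]
For all sufficiently large $\beta$, every strip of width $\ell\ge(1+\delta)2\pi/k_\beta$ carries a cellular flame. Flames with hexagonal, respectively square, symmetry exist whenever $k_1\le k_\beta/(1+\delta)$ and $\sqrt3\,k_1\ge(1+\delta)k_\beta$, respectively $\sqrt2\,k_1\ge(1+\delta)k_\beta$.
\end{thm}

Proposition \ref{crit} gives a criterion valid for all kinetics of type (S). We do not prove that the cellular flames are stable or that their interfaces are graphs. Outside the range in (iii), we do not exclude leakage.

We follow a familiar scheme from the theory of Turing patterns (see, e.g., \cite{LN}): a global Leray--Schauder degree is compared with the index of the trivial solutions. Three obstacles are specific to flames. First, the system has no comparison principle and the reaction zone may be unbounded. We solve the reactant equation exactly and work in a space that allows growth behind the flame, which restores compactness. Second, the speed must be kept away from zero, even for flames that leak. This follows from a mass balance and a momentum identity. Third, the trailing interface is degenerate, which is the main difficulty in \cite{ABLZ}. We regard it as the free boundary of an obstacle problem and linearize it by comparison with translates.

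Section \ref{s2} contains the notation and some linear estimates. In Section \ref{s3} we derive the fixed point problem and show that its degree is one. Section \ref{s4} collects two tools. The Main Theorem is proved in Section \ref{s5}, and Theorem \ref{thm-arr} in Section \ref{s6}.

\section{Notation, functional spaces and preliminaries}\label{s2}

\subsection{Notation}
We write $d=\Le^{-1}>1$, $\psi=1-\Phi$, $L_c=-d\Delta-c\partial_x$ and $S^-=(-\infty,0]\times\T$. The mean of $u(x,\cdot)$ over $\T$ is $\bar u(x)$. The letters $C$ and $\sigma$ denote large and small positive constants.

We use the standard properties of the Leray--Schauder degree, for which we refer to \cite{GD}. In particular, if $M$ is a compact linear operator and $I-M$ is invertible, then the \emph{index} of $I-M$ is $(-1)^n$, where $n$ is the number of real eigenvalues of $M$ larger than $1$, counted with algebraic multiplicity.

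\subsection{Green operators}
For $c>0$, the inverses of $-\Delta-c\partial_x$ and of $L_c$ are
\[
G_cw(x,y)=\int_0^\infty(e^{t\Delta}w)(x+ct,y)\,dt,\qquad K_c=\Le\,G_{\Le\,c}.
\]
On a Fourier mode in $y$ with wave number $k\ge0$, the operator $G_c$ is the convolution in $x$ with
\begin{equation}\label{ker}
G_c^k(x)=\frac{1}{\sqrt{c^2+4k^2}}\exp\Big(-\frac{cx+\sqrt{c^2+4k^2}\,|x|}2\Big).
\end{equation}
The full kernel $G_c(x,y)$ is positive, and it is continuous in $(c,x,y)$ for $(x,y)\ne(0,0)$. It is bounded by the integrable function $C|y|^{1/2-m}$ when $x$ and $c$ range in compact subsets of $\R$ and $(0,\infty)$.

\begin{lemm}\label{green}
Let $w\in L^\infty(S)$ vanish for $x>0$, and let $u=G_cw$.
\begin{enumerate}[\rm(i)]
\item $\bar u(x)=c^{-1}\int_\R e^{-c(x-x')_+}\bar w(x')\,dx'$, and $|u|\le c^{-2}\|w\|_\infty e^{-cx}$ for $x\ge0$.
\item $\|u-\bar u\|_{C^1}\le C\|w\|_\infty$ and $\|u-\bar u\|_\infty\le C\|w\|_{L^{m+1}}$, where $C$ depends only on $\T$.
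\item If $w\in L^1(S)$, then $u-\bar u\to0$ uniformly as $|x|\to\infty$, $u_x\in L^2(S)$, and $\int_Swu_x=-c\int_Su_x^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from \eqref{ker} with $k=0$ and the positivity of the kernel. The map $w\mapsto e^{t\Delta}(w-\bar w)$ has norm at most $Ct^{-1/2}e^{-\sigma t}$, both from $L^\infty$ to $C^1_b$ and from $L^{m+1}$ to $L^\infty$. This gives (ii), and the first claim in (iii) follows by density. The map $w\mapsto u_x$ has the bounded symbol $\mathfrak m=i\xi/(\xi^2+k^2-ic\xi)$, and ${\rm Re}\,\mathfrak m=-c|\mathfrak m|^2$. Plancherel's theorem completes the proof.
\end{proof}

\begin{lemm}\label{mp}
Let $0<\gamma<\Le\,c$ and $v\in W^{2,r}_{\rm loc}(S)$ with $r>m+1$. If $L_cv\le0$ a.e. on $\{v>0\}$ and $e^{\gamma x}v_+\to0$ as $|x|\to\infty$, then $v\le0$.
\end{lemm}

\begin{proof}
Otherwise a positive multiple of $e^{-\gamma x}$ touches $v$ from above. Since $L_ce^{-\gamma x}=\gamma(c-d\gamma)e^{-\gamma x}>0$, this contradicts the strong maximum principle.
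\end{proof}

We also use the following elementary fact: a nonnegative function on $\T$ with a given Lipschitz constant is uniformly small if its mean is small.

\subsection{Function spaces and symmetry classes}\label{sym}
For a number $\gamma\in(0,1)$ fixed in Section \ref{s3}, let
\[
\X=\{u\in C^1(S^-):\ e^{\gamma x}(|u|+|\nabla u|)\to0\text{ as }x\to-\infty\},
\]
with the corresponding weighted sup-norm. Bounded subsets of $C_b^{1,1/2}(S^-)$ are relatively compact in $\X$. For a compact group $\Gamma$ of isometries of $\T$, the space of $\Gamma$-invariant elements is $\X_\Gamma$. The subspace of planar functions is $\X_{\rm pl}$.

We consider three pairs of groups $\Gamma\subset\Gamma'$.
\begin{itemize}
\item \emph{Strips.} Here $\T=\R/p\mathbb Z$ and $k_1=2\pi/p$. The group $\Gamma$ is generated by $y\mapsto-y$, and $\Gamma'$ by $\Gamma$ and $y\mapsto y+p/2$. We put $k_2=3k_1$.
\item \emph{Hexagons and squares.} The group $\Gamma$ is generated by the rotation by $\pi/3$, respectively $\pi/2$, and $\Gamma'$ consists of all isometries of $\T$. We put $k_2=\sqrt3\,k_1$, respectively $k_2=\sqrt2\,k_1$.
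\end{itemize}
In each case, the orthogonal complement of $L^2_{\Gamma'}(\T)$ in $L^2_\Gamma(\T)$ has an orthonormal basis of eigenfunctions of $-\Delta_y$. \emph{Exactly one of them has wave number $k_1$, and all the others have wave number at least $k_2$.} For strips these eigenfunctions are the multiples of $\cos(jk_1y)$ with $j$ odd.

\section{Derivation of the fixed point problem}\label{s3}

\subsection{Elimination of the reactant}
We first prescribe the factor $h=f(\Theta)$. In case (Z), the resulting equation for $\Phi$ is an obstacle problem.

\begin{lemm}\label{fuel}
Let $c>0$, and let $h\in L^\infty(S)$ be nonnegative and vanish for $x>0$. There is a unique function $\Phi=\Phi[h,c]$ with values in $[0,1]$ such that
\[
1-\Phi=K_cW,\qquad W=h\,g(\Phi).
\]
Setting $\Theta=\Theta[h,c]=G_cW$, the following properties hold.
\begin{enumerate}[\rm(i)]
\item $\Phi[h,c]$ is nonincreasing in $h$.
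\item $\Theta_-:=(c|\T|)^{-1}\int_SW\le1$, the limits \eqref{lim} hold, and
\[
-c\le\bar\Theta'\le0,\qquad0\le\bar\Phi'\le c/d,\qquad\Le(1-\bar\Theta)\le\bar\Phi\le1-\bar\Theta.
\]
\item If $c_n\to c$ and $h_n\to h$ weakly$^*$ in $L^\infty$, then $\Phi[h_n,c_n]\to\Phi$ and $\Theta[h_n,c_n]\to\Theta$ in $C^1_{\rm loc}(S)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Phi_1,\Phi_2$ be solutions corresponding to $h_1\le h_2$. On the set $\{\Phi_2>\Phi_1\}$ we have $L_c(\Phi_2-\Phi_1)=W_1-W_2\le0$. Lemma \ref{mp} gives $\Phi_2\le\Phi_1$. This proves (i) and uniqueness.

Suppose that $g$ is Lipschitz and nondecreasing, with $g(0)=0$. Then $0$ and $\min\{1,e^{-\Le\,cx}\}$ are a subsolution and a supersolution of $L_c\psi=hg(1-\psi)$. Hence there is a solution between them, and $\psi=K_cW$ by Lemma \ref{mp}.

In case (Z), replace $g$ by $\min\{1,n\Phi_+\}$. Along a subsequence, $W_n\to W$ weakly$^*$ and $\Phi_n\to\Phi=1-K_cW$ in $C^1_{\rm loc}$. On $\{\Phi>0\}$ we get $W=hg(\Phi)$. On $\{\Phi=0\}$ we have $W=-L_c\Phi=0$ a.e., because $\Phi\in W^{2,r}_{\rm loc}$. So $\Phi$ is a solution. The same limiting argument, together with uniqueness, proves (iii).

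Finally, set $d\pi=c^{-1}\bar W(x')\,dx'$. Lemma \ref{green}(i) gives
\[
\bar\Theta(x)=\int e^{-c(x-x')_+}d\pi,\qquad\bar\psi(x)=\int e^{-\Le\,c(x-x')_+}d\pi.
\]
Since $\bar\psi\le1$, the mass $\Theta_-$ of $\pi$ is at most $1$. Part (ii) now follows from Lemma \ref{green}(iii) and from $\Le(1-e^{-t})\le1-e^{-\Le\,t}\le1-e^{-t}$ for $t\ge0$.
\end{proof}

Every flame considered below has the form $(c,\Theta[h,c],\Phi[h,c])$.

\subsection{Bounds on the speed}
Put $\vartheta=(1-\theta)/3$. Until the end of this section, in case (Z) we replace $f$ by
\[
f_\delta(\Theta)=A\min\{1,(\Theta-\theta)_+/\delta\},\qquad0<\delta\le\vartheta/2.
\]
Let $f_\infty=\sup f$. For $\tau\in[0,1]$, write $u^\tau=\tau u+(1-\tau)\bar u$.

\begin{lemm}\label{speed}
There are $0<c_0<1<c_1$, independent of $\delta$ and $\tau$, such that $\Theta=\Theta[h,c]$ and $\Phi=\Phi[h,c]$ have the following properties.
\begin{enumerate}[\rm(i)]
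\item If $f(\Theta^\tau)\le h\le f_\infty$ on $S$ and $c\le c_0$, then $\Phi\ge\Le\,\vartheta/2$ on $S$.
\item If $h=f(\Theta^\tau)$ on $S$ and $W\not\equiv0$, then $c_0<c<c_1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) We have $0\le W\le f_\infty$ and $\|W\|_{L^1}\le c|\T|$. By Lemma \ref{green}(ii), for small $c$,
\begin{equation}\label{osc}
\|\Theta-\bar\Theta\|_\infty+\|\Phi-\bar\Phi\|_\infty\le Cc^{1/(m+1)}\le\tfrac12\min\{\Le\,\vartheta,\theta\}.
\end{equation}
By Lemma \ref{fuel}(ii), $\Phi\ge\Le\,\vartheta/2$ wherever $\bar\Theta\le1-\vartheta$. So it is enough to show that $\Theta_-\le1-\vartheta$.

If this fails, then $\theta+\vartheta\le\bar\Theta\le1-\vartheta$ on an interval of length at least $\vartheta/c$, because $|\bar\Theta'|\le c$. On the corresponding slab,
\[
W\ge w_0:=f(\theta+\vartheta/2)\,g(\Le\,\vartheta/2)>0.
\]
Hence $w_0\vartheta/c\le c$, which is false for small $c$.

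(ii) Let $x_0$ be the largest abscissa in the support of $W$. Then
\[
\theta\le\max_y\Theta^\tau(x_0,y)\le f_\infty/c^2
\]
by Lemma \ref{green}(i). This is the upper bound.

Suppose now that $c\le c_0$. By (i), $f(\Theta^\tau)\le CW$ is integrable, so $\Theta_-\le\theta$. Let $F(t)=\int_0^tf$. Then $F(\Theta^\tau)\to0$ as $|x|\to\infty$. Apply Lemma \ref{green}(iii) to $W$ and to $\bar W$, and integrate by parts in $x$. This gives the momentum inequality
\begin{equation}\label{mom}
c\int_S(\bar\Theta')^2\le-\int_SW\,\Theta^\tau_x=\int_SF(\Theta^\tau)\,\partial_x\big(g(\Phi)\big).
\end{equation}
For $x\ge x_0$ we have $\bar\Theta=\bar\Theta(x_0)e^{-c(x-x_0)}$, and $\bar\Theta(x_0)\ge\theta/2$ by \eqref{osc}. So the left-hand side of \eqref{mom} is at least $c^2\theta^2|\T|/8$.

In case (Z) we have $g(\Phi)\equiv1$, so the right-hand side vanishes. This is a contradiction.

In case (S), the inequality $\bar\Theta\le\theta$ gives
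\[
\|W\|_\infty\le C\|\Theta-\bar\Theta\|_\infty\le C\|W\|_\infty^{m/(m+1)}\|W\|_{L^1}^{1/(m+1)}.
\]
Thus $\|W\|_\infty\le Cc$, and therefore $\|\Theta-\bar\Theta\|_\infty+\|\Phi_x\|_\infty\le Cc$. Since $f$ is nondecreasing,
\[
F(\Theta^\tau)\le(\Theta^\tau-\theta)_+f(\Theta^\tau)\le CcW.
\]
The right-hand side of \eqref{mom} is then at most $Cc^3$. This is a contradiction once $c_0$ is small enough.
\end{proof}

\subsection{The fixed point map and its degree}
Fix $\gamma\in(0,\Le\,c_0)$. By Lemmata \ref{green} and \ref{fuel} and interior estimates, the functions $\Theta[h,c]$ with $0\le h\le f_\infty$ and $c\in[c_0,c_1]$ are bounded in $C_b^{1,1/2}(S)$. We can therefore fix $s\in(0,\theta/2)$ so that, for all these functions,
\begin{equation}\label{norm}
\bar\Theta(0)\le s\quad\Longrightarrow\quad\Theta\le\theta/2\ \text{ on }\{x\ge0\}.
\end{equation}
Let $B$ be a large open ball of $\X$ that contains their restrictions to $S^-$, and set $\Omega=B\times(c_0,c_1)$. Define
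\begin{equation}\label{map}
\F^\tau(u,c)=\big(\Theta|_{S^-},\ c+\bar\Theta(0)-s\big),\qquad\Theta=\Theta[f(u^\tau)\chi_{\{x<0\}},c],
\end{equation}
and write $\F=\F^1$. By Lemma \ref{fuel}(iii), this is a continuous compact homotopy on $\overline\Omega$. By uniqueness, it commutes with the isometries of $\T$.

\begin{prop}\label{degree}
Every fixed point of $\F$ in $\overline\Omega$ lies in $\Omega$ and defines a flame. For every compact group $\Gamma$ of isometries of $\T$, the degree of $I-\F$ on $\Omega\cap(\X_\Gamma\times\R)$ equals $1$.
\end{prop}

\begin{proof}
At a fixed point of $\F^\tau$ we have $\bar\Theta(0)=s$. Hence $W\not\equiv0$, and by \eqref{norm} the factor $\chi_{\{x<0\}}$ in \eqref{map} can be omitted. Lemma \ref{speed}(ii) shows that the fixed point is not on $\partial\Omega$. For $\tau=1$ it is a flame.

The range of $\F^0$ lies in $\X_{\rm pl}\times\R$, and $\F^0=\F$ there. By homotopy invariance and reduction, it remains to compute the degree in $\X_{\rm pl}\times\R$.

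In the planar class, \eqref{norm} holds for every $c$, since $\Theta$ is nonincreasing. By Lemma \ref{speed}(ii) and excision, we may enlarge $B$ and replace $c_1$ by a number $c_2>\max\{c_1,\sqrt{f_\infty/s}\}$. Consider the homotopy obtained by using
\[
h=\big((1-t)f(u)+tf_\infty\big)\chi_{\{x<0\}},\qquad0\le t\le1,
\]
in \eqref{map}. For $c=c_2$ we have $\Theta(0)\le f_\infty/c_2^2<s$. For $c=c_0$ and $t>0$, we claim that $u=\Theta$ implies $\Theta(0)>s$. Indeed, otherwise $h\ge f(\Theta)$ on $\R$. By Lemma \ref{speed}(i), $W$ would then be bounded below by a positive constant on $\{x<0\}$, which contradicts its integrability.

So the homotopy is admissible. At $t=1$, the function $\Theta=\Theta_c$ depends only on $c$. The degree is that of the scalar function $c\mapsto s-\Theta_c(0)$, which is negative at $c_0$ and positive at $c_2$. Hence it equals $1$.
\end{proof}

\section{Tools}\label{s4}

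The first tool is a product formula. It does not require the fixed points to be isolated, or to be nondegenerate along the invariant subspace.

\begin{lemm}\label{prod}
Let $V=V'\oplus V''$ be a Banach space with bounded projections $P',P''$, and let $\mathcal U\subset V$ be bounded and open. Let $\F:\overline{\mathcal U}\to V$ be continuous and compact, with $\F(\overline{\mathcal U}\cap V')\subset V'$. Assume that the fixed point set $\Sigma$ is contained in $\mathcal U\cap V'$. Assume also that, for each $\bp\in\Sigma$, there is a compact linear operator $M_\bp$ on $V''$ such that
\begin{equation}\label{strict}
P''\F(u'+u'')=M_\bp u''+o(\|u''\|)\qquad\text{as }(u',u'')\to(\bp,0),
\end{equation}
and $I-M_\bp$ is invertible with index $-1$. Then
\[
\deg(I-\F,\mathcal U)=-\deg(I-\F|_{V'},\mathcal U\cap V').
\]
\end{lemm}

\begin{proof}
The set $\Sigma$ is compact, and we may assume it is nonempty. By \eqref{strict}, the map $\bp\mapsto M_\bp$ is norm continuous on $\Sigma$. Dugundji's theorem extends it to a continuous map $M$ on $V'$, with values in the convex hull of $\{M_\bp\}$.

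Let $N=\{{\rm dist}(u',\Sigma)<\rho,\ \|u''\|<\rho\}$. By compactness, there is $C$ such that, for small $\rho$ and $u\in\overline N$, the operator $I-M(u')$ has index $-1$ and
\[
\|(I-M(u'))^{-1}\|\le C,\qquad\|P''\F(u)-M(u')u''\|\le\|u''\|/(2C).
\]
Consider on $\overline N$ the compact homotopy
\[
P'\F(u'+tu'')+tP''\F(u)+(1-t)M(u')u'',\qquad0\le t\le1.
\]
The two inequalities force $u''=0$ at each of its fixed points, which therefore belong to $\Sigma$. So we may compute the degree for the map $\F(u')+M(u')u''$.

By finite-dimensional approximation and Sard's theorem, we can replace $\F|_{V'}$ by a nearby compact map with finitely many fixed points. This changes neither degree. Near each fixed point $u_j'$, deform $M(u')$ to $M(u_j')$. The usual product formula then multiplies the local index by $-1$, and we sum over $j$.
\end{proof}

The second tool describes the potential of a thin layer.

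\begin{lemm}\label{layer}
Let $w_n\in L^\infty(S)$ be supported in $\{|x-x_0|\le\rho_n\}$, where $\rho_n\to0$. Suppose that $\int|w_n|\,dx\le C$ for all $y$, that $\int w_n\,dx\to\zeta$ weakly$^*$ in $L^\infty(\T)$, and that $c_n\to c>0$. Then $G_{c_n}w_n$ converges locally uniformly on $S$ to the continuous function
\[
G_c(\zeta\delta_{x_0})(x,y)=\int_\T G_c(x-x_0,y-y')\zeta(y')\,dy'.
\]
\end{lemm}

\begin{proof}
Fix $l>0$ and let $|x|\le l$. Replacing $G_{c_n}(x-x',\cdot)$ by $G_c(x-x_0,\cdot)$ in the integral defining $G_{c_n}w_n$ produces an error of at most
\[
C\int_\T\ \sup_{|x|\le l,\ |x'-x_0|\le\rho_n}|G_{c_n}(x-x',y)-G_c(x-x_0,y)|\,dy.
\]
This tends to zero by dominated convergence. Moreover, $(x,y)\mapsto G_c(x-x_0,y-\cdot)$ is continuous with values in $L^1(\T)$. Weak$^*$ convergence is uniform on compact subsets of $L^1(\T)$, and the claim follows.
\end{proof}

\section{Proof of the main result}\label{s5}

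Throughout this section the kinetics is (Z). We write $\F_\delta$ for the map $\F$ built with $f_\delta$, and $f_0=f$.

\subsection{The planar flame and the dispersion relation}
In a planar flame, $\Theta$ is nonincreasing and $\Phi$ is nondecreasing. Hence $\Theta_-=1$ and $W=A\chi_{(x_G,x_F)}$, where $A(x_F-x_G)=c$ and
\[
\theta=\Theta(x_F)=Ac^{-2}\big(1-e^{-c^2/A}\big).
\]
As $(1-e^{-r})/r$ is strictly decreasing, $c^2/A=R$. Thus $c=1$ and $x_F-x_G=R$, and the planar flame is unique up to translation. Let $\Theta^0$ be its temperature, normalized by $\Theta^0(0)=s$. Then $x_F<0$ and $\Theta^0_x(x_F)=-\theta$. We put $\bp=(\Theta^0,1)\in\Omega$.

\begin{lemm}\label{disp}
For $k>0$, the number $\mu(k)$ is strictly decreasing in $\Le$. If $\Le\ge\Le_0$, then $\mu<1$ on $(0,\infty)$. If $\Le<\Le_0$, there is $k_*>0$ such that $\mu>1$ on $(0,k_*)$ and $\mu<1$ on $(k_*,\infty)$.
\end{lemm}

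\begin{proof}
The first claim holds because $Y-\Le$ is strictly decreasing in $\Le$. Next, $Y=(X^2-1+\Le^2)^{1/2}$ is a concave function of $X\in[1,\infty)$. Hence
\[
D(X)=1-e^{-(X+Y+1-\Le)R/2}-(1-e^{-R})X
\]
is strictly concave. It has the sign of $\mu-1$, vanishes at $X=1$, and tends to $-\infty$. Finally,
\[
D'(1)=\tfrac R2(1+\Le^{-1})e^{-R}-(1-e^{-R})
\]
is positive exactly when $\Le<\Le_0$.
\end{proof}

The rest of the section is mainly devoted to the following statement.

\begin{prop}\label{propZ}
In each of the three settings of Subsection \ref{sym}, if $k_1<k_*<k_2$, then there is a $\Gamma$-invariant cellular flame.
\end{prop}

We argue by contradiction and \emph{assume that there is none}. All functions below are $\Gamma$-invariant.

\subsection{Reduction to the ignition interface}
Let $\delta_n\to0$, and let $(u_n,c_n)\in\overline\Omega$ be fixed points of $\F_{\delta_n}$. Along a subsequence they converge in $\X\times\R$, and the corresponding $h_n$ converge weakly$^*$ to some $h$. The limit temperature is $\Theta=\Theta[h,c]$. It satisfies $\bar\Theta(0)=s$, with $h=A$ on $\{\Theta>\theta\}$ and $h=0$ on $\{\Theta<\theta\}$. On $\{\Theta=\theta\}$ we have $W=-\Delta\Theta-c\Theta_x=0$ a.e. So the limit is a flame, and by assumption it equals $\bp$. Consequently,
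\begin{equation}\label{conc}
\text{the fixed points of $\F_\delta$ in $\overline\Omega$ converge to $\bp$ as $\delta\to0$.}
\end{equation}

For $h=A\chi_{\{x<x_1\}}$, the solution in Lemma \ref{fuel} has $W=A\chi_{(x_1-cR,x_1)}$ and $\{\Phi>0\}=\{x>x_1-cR\}$. By Lemma \ref{fuel}(i), the bounds $A\chi_{\{x<x_F-\rho\}}\le h\le A\chi_{\{x<x_F+\rho\}}$ therefore imply
\begin{equation}\label{sand}
\{x>x_F+\rho-cR\}\subset\{\Phi[h,c]>0\}\subset\{x>x_F-\rho-cR\}.
\end{equation}

Let $\mathcal U$ be a small ball around $\bp$, and let $(u,c)\in\overline{\mathcal U}$. Then $u$ is $C^1$-close to $\Theta^0$ on $[x_G-1,0]\times\T$. In this slab, $\{u>\theta\}=\{x<x_F+\eta(y)\}$, where $\eta\in C(\T)$ is small and depends continuously on $u$.

For small $\delta\ge0$, let $\tilde h=f_\delta(u)$ on the slab, $\tilde h=A$ behind it and $\tilde h=0$ ahead of it. By \eqref{sand}, $\Phi[\tilde h,c]$ vanishes behind the slab. So it also solves the problem with $h=f_\delta(u)\chi_{\{x<0\}}$, and we may use $\tilde h$ to compute $\F_\delta(u,c)$.

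The function $\tilde h$ depends weakly$^*$ continuously on $(\delta,u)$, up to and including $\delta=0$. Hence $\F_\delta$ is a continuous compact homotopy on $\overline{\mathcal U}$ for $\delta\in[0,\delta_0]$. The fixed points of $\F_0$ in $\overline{\mathcal U}$ are flames, so $\bp$ is the only one. By \eqref{conc} and Proposition \ref{degree}, the index of $I-\F_0$ at $\bp$ is $1$, both in the $\Gamma$-invariant class and in the $\Gamma'$-invariant class.

Now $\F_0=\mathcal B\circ\mathcal I$, where $\mathcal I(u,c)=(\eta,c)$ and
\[
\mathcal B(\eta,c)=\big(\Theta|_{S^-},\,c+\bar\Theta(0)-s\big),\qquad\Theta=\Theta[h_\eta,c],\quad h_\eta=A\chi_{\{x<x_F+\eta(y)\}}.
\]
Both maps are continuous, and $\mathcal B$ is compact. By the commutativity property of the index \cite{GD}, the two compositions have the same index at corresponding isolated fixed points. Thus, with $\mathcal G=\mathcal I\circ\mathcal B$,
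\begin{equation}\label{indG}
I-\mathcal G\ \text{ has index $1$ at $(0,1)$, both in $C_\Gamma(\T)\times\R$ and in $C_{\Gamma'}(\T)\times\R$.}
\end{equation}

\subsection{Linearization}
Let $\tilde\eta(\eta,c)$ be the first component of $\mathcal G(\eta,c)$. Let $M$ be the Fourier multiplier on $\T$ with symbol $\mu(k)$. By \eqref{ker} and \eqref{mu}, $M$ is the convolution with $(\theta R)^{-1}G_1(0,\cdot)$ plus a smooth kernel. So $M$ is compact on $C(\T)$, and it maps weakly$^*$ convergent sequences to uniformly convergent ones.

\begin{lemm}\label{linZ}
As $\eta_1,\eta_2\to0$ in $C(\T)$ and $c\to1$,
\[
\tilde\eta(\eta_1,c)-\tilde\eta(\eta_2,c)=M(\eta_1-\eta_2)+o(\|\eta_1-\eta_2\|_\infty).
\]
\end{lemm}

\begin{proof}
Take any such sequence, omit its index, and put $\e=\|\eta_1-\eta_2\|_\infty>0$. Write $h_i=h_{\eta_i}$, $\Phi_i=\Phi[h_i,c]$ and $\Theta_i=\Theta[h_i,c]$.

Since $h_i$ is nonincreasing in $x$, Lemma \ref{fuel}(i) applied to translates shows that $\Phi_i$ is nondecreasing in $x$. Thus $\{\Phi_i>0\}=\{x>x_G+\xi_i(y)\}$, and $\xi_i\to0$ uniformly by \eqref{sand}. Moreover, $h_2(x+\e,y)\le h_1(x,y)\le h_2(x-\e,y)$. The same lemma then gives
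\[
\Phi_2(x-\e,y)\le\Phi_1(x,y)\le\Phi_2(x+\e,y),\qquad\text{so that}\qquad\|\xi_1-\xi_2\|_\infty\le\e.
\]
After passing to a subsequence, $(\eta_1-\eta_2)/\e\to\zeta$ and $(\xi_1-\xi_2)/\e\to\zeta^\flat$ weakly$^*$.

We have $W_i=A\chi_{\{x_G+\xi_i<x<x_F+\eta_i\}}$, so $(W_1-W_2)/\e$ consists of two thin layers. Lemma \ref{layer} gives, locally uniformly,
\[
\frac{\Phi_2-\Phi_1}\e\to AK_1(\zeta\delta_{x_F}-\zeta^\flat\delta_{x_G}),\qquad
\frac{\Theta_1-\Theta_2}\e\to AG_1(\zeta\delta_{x_F}-\zeta^\flat\delta_{x_G}).
\]
The first limit is continuous and vanishes for $x<x_G$, hence also at $x=x_G$. By \eqref{ker}, the Fourier coefficients with wave number $k$ satisfy $\hat\zeta^\flat=e^{(\Le-Y)R/2}\hat\zeta$. At $x=x_F$, the second limit therefore has the Fourier coefficient
\[
\frac AX\Big(1-e^{(\Le-Y)R/2}e^{-(1+X)R/2}\Big)\hat\zeta=\theta\mu(k)\hat\zeta.
\]

Finally, let $\tilde\eta_i=\tilde\eta(\eta_i,c)$. Then $\Theta_i(x_F+\tilde\eta_i(y),y)=\theta$, and $\Theta_2\to\Theta^0$ in $C^1_{\rm loc}$. The mean value theorem gives
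\[
(\theta+o(1))(\tilde\eta_1-\tilde\eta_2)=(\Theta_1-\Theta_2)(x_F+\tilde\eta_1(y),y).
\]
Hence $(\tilde\eta_1-\tilde\eta_2)/\e\to M\zeta$ uniformly. Since also $M(\eta_1-\eta_2)/\e\to M\zeta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propZ}]
Apply Lemma \ref{prod} to $\mathcal G$ near $(0,1)$, with $V=C_\Gamma(\T)\times\R$ and $V'=C_{\Gamma'}(\T)\times\R$. The projection $P'$ averages over $\Gamma'$ and is the identity on $\R$. Lemma \ref{linZ} gives \eqref{strict}. By Lemma \ref{disp}, the restriction of $M$ to $V''$ has the simple eigenvalue $\mu(k_1)>1$, and all its other eigenvalues are smaller than $1$. So the two indices in \eqref{indG} are opposite to each other. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (ii) is contained in Proposition \ref{propZ}.

For (i), let $n$ be the largest integer with $p=\ell/n>\ell_c$. Then $p\le2\ell_c$, so that $k_1<k_*<3k_1$. Proposition \ref{propZ} gives an even cellular flame of period $p$, hence also of period $\ell$. If the set $\{\Theta>\theta\}$ were independent of $y$, the uniqueness in Lemma \ref{fuel} would make the flame planar.

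For (iii), suppose that $\Theta_-\le\theta$. If $\Phi$ were positive everywhere, we would have $W=f(\Theta)$, and
\[
c\int_S\Theta_x^2=-A\int_S\partial_x(\Theta-\theta)_+=0,
\]
which is absurd. So $\psi=1$ at some point. On the other hand, $\bar\psi\le\Theta_-$. Lemma \ref{green}(ii) and scaling give $\|\psi-\bar\psi\|_\infty\le C\,\Le\,Ap^2$ with an absolute constant $C$. Hence
\[
1-\theta\le4C\,\Le\,A\,\ell_c^2.
\]
By Lemma \ref{disp}, $\ell_c$ decreases when $\Le$ decreases. So this inequality fails for small $\Le$, and then $\Theta_-=1$. In that case $h\ge A\chi_{\{x<x_1\}}$ for some $x_1$. By comparison, $\Phi=0$ for $x\le x_1-cR$, and the reaction zone is bounded.
\end{proof}

\section{Smooth kinetics}\label{s6}

\subsection{A general criterion}
Assume (S), and let $(c,\Theta,\Phi)$ be a planar flame with $\Theta(0)=s$. Then $\Theta_-=1$, and $\Phi$ decays exponentially at $-\infty$. Put $a=\Phi f'(\Theta)$ and $b=f(\Theta)$. For $k>0$, define a compact operator on $\X_{\rm pl}$ by
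\begin{equation}\label{Mk}
M^kv=G^k_c*(av-bq),\qquad-dq''-cq'+(dk^2+b)q=av,
\end{equation}
where $q$ is the solution with $e^{\gamma x}q\to0$ as $|x|\to\infty$. When $I-M^k$ is invertible, we denote its index by $i(k)$.

\begin{prop}\label{crit}
Consider any of the three settings of Subsection \ref{sym}. Suppose that every planar flame has $i(k_1)=-1$, and $i(k)=1$ for all $k\ge k_2$. Then there is a $\Gamma$-invariant cellular flame.
\end{prop}

\begin{proof}
Otherwise all the fixed points of $\F$ in $V=\X_\Gamma\times\R$ are planar. We check the hypotheses of Lemma \ref{prod} with $V'=\X_{\Gamma'}\times\R$. Its conclusion contradicts Proposition \ref{degree}.

Let $\bp=(\Theta,c)$ be a fixed point, and write $\|w\|_\gamma=\sup e^{\gamma x}|w|$. For $v$ with $\|v\|_\gamma<\infty$, set
\[
Mv=G_c(av-bq),\qquad(L_c+b)q=av.
\]
The solution $q$ exists between the barriers $\pm K_c|av|$. It satisfies $e^{\gamma x}q\to0$ as $|x|\to\infty$, because $a$ decays exponentially, and it is unique in this class by Lemma \ref{mp}.

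Take sequences $u_1,u_2\to\Theta$ in $\X$ and $c_n\to c$, with $\e=\|u_1-u_2\|_\X>0$. Let $h_i,\Phi_i,W_i,\Theta_i$ be the functions associated with $(u_i,c_n)$ in \eqref{map}. Put $v_n=(u_1-u_2)/\e$ and $q_n=(\Phi_2-\Phi_1)/\e$. Then
\[
\frac{W_1-W_2}\e=L_{c_n}q_n=a_nv_n-h_2q_n,\qquad a_n=\chi_{\{x<0\}}\Phi_1\int_0^1f'\big(u_2+t(u_1-u_2)\big)\,dt.
\]
We have $\Phi_1\to\Phi$ locally uniformly. The functions $\Phi_1$ are nonnegative and uniformly Lipschitz, their means are nondecreasing, and $\Phi(-\infty)=0$. Hence $a_n\to a$ uniformly on $S^-$.

Along a subsequence, $v_n\to v$ locally uniformly on $S^-$. Since $a(-\infty)=0$, we get $\|a_nv_n-av\|_\gamma\to0$. In the identity
\[
(L_{c_n}+h_2)(q_n-q)=(a_nv_n-av)+(b-h_2)q+(c_n-c)q_x,
\]
the right-hand side tends to zero in $\|\cdot\|_\gamma$. The barrier $e^{-\gamma x}$ gives $\|q_n-q\|_\gamma\to0$. Thus $(W_1-W_2)/\e\to av-bq$ in the same norm. By interior estimates, $(\Theta_1-\Theta_2)/\e\to Mv$ in $\X$. In the same way $Mv_n\to Mv$. This proves \eqref{strict}, with $M_\bp=M|_{V''}$, and shows that $M$ is compact.

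The operator $M$ commutes with the projections onto the eigenfunctions of $-\Delta_y$. It acts as $M^k$ on a mode of wave number $k$. Its generalized eigenspaces for nonzero eigenvalues are finite-dimensional and split accordingly. So $I-M_\bp$ is invertible, and its index is the product of the $i(k)$ over the basis of Subsection \ref{sym}. This product is $-1$.
\end{proof}

\subsection{Planar flames at high activation energy}
From now on $f$ is given by \eqref{arr}, and $\e=1/\beta$ is small. Constants do not depend on $\e$ or on the planar flame, which we do not assume to be unique. Write $f(\Theta)=\e^{-2}\varphi((\Theta-1)/\e)$. Then $\varphi(t)\to e^t$ in $C^1_{\rm loc}$ as $\e\to0$, and $0\le\varphi(t),\varphi'(t)\le Ce^t$ for $t\le0$.

Move the origin to the point where $\Phi=\e$, and set
\[
\xi=x/\e,\qquad U=\Phi/\e,\qquad Z=(1-\Theta)/\e.
\]
Let $\xi_*=x_*/\e$ be the ignition point, where $\Theta=\theta$. By Lemma \ref{fuel}(ii), \eqref{tw} and the first integral of the sum of the two equations,
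\begin{equation}\label{inner}
\begin{gathered}
dU''+\e cU'=U\varphi(-Z),\qquad(dU-Z)'=\e c(Z-U),\\
U(0)=1,\qquad U\le Z\le dU,\qquad0<dU'\le c.
\end{gathered}
\end{equation}
We also set
\[
\alpha=\e^2a=U\varphi'(-Z),\qquad\varrho=\e c\,\alpha(Z-U)/U'.
\]
Both functions are nonnegative and vanish for $\xi\ge\xi_*$.

\begin{lemm}\label{prof}
For small $\e$, the following properties hold.
\begin{enumerate}[\rm(i)]
\item $\sigma\le c\le C$ and $0<\xi_*\le C/\e$.
\item $\sigma U\le U'\le CU$ for $\xi\le0$, and $U'\ge\sigma e^{-\e c\xi/d}$ for $\xi\ge0$.
\item $U\varphi(-Z)+\alpha+\varrho/\e\le Ce^{-2\sigma|\xi|}$.
\item As $\e\to0$, $\int U'\alpha\,d\xi\to\Le^2$. Moreover, $dU'(\xi)-c\to0$ if $\xi\to\infty$ and $\e\xi\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Multiplying the temperature equation by $\Theta'$ gives
\[
\tfrac12\Theta'(x)^2+c\int_{-\infty}^x\Theta'^2=\int_{-\infty}^xW|\Theta'|.
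\]
We have $\Le(1-\Theta)\le\Phi\le1-\Theta$ and $\int_0^1(1-t)f(t)\,dt\to1$. So $\int_\R W|\Theta'|$ lies in $[\Le/2,2]$. At $x=x_*$, where $\Theta'=-c\theta$, this gives $c\le2/\theta$. At $x=+\infty$, using $|\Theta'|\le c$, it gives $c^2\ge\Le/2$.

For $\xi\le0$ we have $Z\le d$. Hence $w=U'/U>0$ solves $d(w'+w^2)+\e cw=\varphi(-Z)$, with right-hand side between two positive constants. If $w$ were too small or too large at some point, it would become negative or blow up as $\xi$ decreases. This proves the first part of (ii). The second part holds because $e^{\e c\xi/d}U'$ is nondecreasing.

In particular, $Z\ge U\ge\sigma\min\{\xi,1/\e\}$ for $\xi\ge0$, and so $W\le C\beta^2e^{-\sigma\beta}$ for $x\ge1$. Let $l=2/(c\theta)$, and suppose that $x_*\ge1+l$. On $[x_*-l,x_*]$ we would have
\[
-\Theta'=c\Theta-\int_x^{x_*}W\ge c\theta/2,
\]
and hence $\Theta(x_*-l)>1$. This is impossible, and (i) follows.

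On $[0,\xi_*]$ we now have $U'\ge\sigma$ and $\sigma\xi\le Z\le C(1+\xi)$. For $\xi\le0$ we have $U\le e^{\sigma\xi}$. These bounds give (iii), after decreasing $\sigma$.

By \eqref{inner}, $dU-Z\to0$ uniformly where $U$ is bounded. Using $U$ as the variable of integration, dominated convergence gives
\[
\int U'\alpha\,d\xi\to\int_0^\infty Ue^{-dU}\,dU=\Le^2.
\]
Finally, $dU'(\xi)=c-\e cU-\int_\xi^\infty U\varphi(-Z)$, which gives the last claim.
\end{proof}

\subsection{The index of a Fourier mode}

\begin{prop}\label{index}
Let $\delta>0$. For small $\e$, every planar flame has $i(k)=-1$ for $k_\beta/3\le k\le k_\beta/(1+\delta)$, and $i(k)=1$ for $k\ge(1+\delta)k_\beta$.
\end{prop}

\begin{proof}
Throughout, $k\ge k_\beta/3$ and $\kappa=\e k$, so that $\kappa\ge\sigma\sqrt\e$. We split the proof into three steps.

\emph{Step 1: factorization.} Let $\cE$ be the space of functions $r(\xi)$ that vanish for $\xi>\xi_*$, with the norm $\|r\|=\sup e^{\sigma|\xi|}|r|$. Here $\sigma$ is the constant of Lemma \ref{prof}(iii). Put
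\[
\cA=-d\partial_\xi^2-\e c\partial_\xi+d\kappa^2+\varphi(-Z),\qquad\cH=\cA-d\alpha+\varrho.
\]
In \eqref{Mk} we have $q=\cA^{-1}(\alpha v)$, and
\[
av-bq=d(-q_{xx}-cq_x+k^2q)+(d-1)cq_x.
\]
Therefore $M^kv=(d+N)\cA^{-1}(\alpha v)$, where $N$ is the convolution in $x$ with $(d-1)c(G_c^k)'$. Since $\|(G_c^k)'\|_{L^1}=2G_c^k(0)\le1/k$, the norm of $N$ on $L^\infty$ is at most $C/k$.

Differentiating \eqref{inner} gives $\cH U'=d\kappa^2U'$. With $E=e^{\e c\xi/d}$, $\omega=EU'^2$ and $q=U'z$, we thus have
\begin{equation}\label{gs}
\cH q=dU'\big(-\omega^{-1}(\omega z')'+\kappa^2z\big).
\end{equation}
Hence $\cH$ is self-adjoint in $L^2(E\,d\xi)$ and $\cH\ge d\kappa^2$. Its inverse preserves positivity and decreases pointwise as $\kappa$ increases. Step 2 shows that $\cH^{-1}$ maps $\cE$ into $L^\infty$.

The map $v\mapsto\alpha v$ is bounded from $\X_{\rm pl}$ to $\cE$, and $(d+N)\cA^{-1}$ is bounded from $\cE$ to $\X_{\rm pl}$. Reversing the two factors preserves the nonzero eigenvalues and their multiplicities. So $i(k)$ is the index on $\cE$ of
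\[
I-\alpha(d+N)\cA^{-1}=(I-T)\big(I-(d\alpha-\varrho)\cA^{-1}\big),\qquad T=(\varrho+\alpha N)\cH^{-1}.
\]
By Lemma \ref{prof}(iii), both factors are compact perturbations of the identity. The second one equals $\cH\cA^{-1}$, so it is injective for every $\kappa>0$. It depends continuously on $\kappa$ and tends to $I$ as $\kappa\to\infty$. Its index is therefore $1$, and $i(k)$ is the index of $I-T$.

\emph{Step 2: a bound for $\cH^{-1}$.} We claim that
\begin{equation}\label{res}
\|\cH^{-1}r\|_\infty\le C\|r\|/\min\{\kappa,1\}.
\end{equation}
By positivity and monotonicity, we may assume that $r\ge0$, $\|r\|\le1$ and $\kappa\le1$. Let $q=U'z=\cH^{-1}r\ge0$. The flux $\omega z'=E(U'q'-U''q)$ is integrable on $\R$. Integrating \eqref{gs}, we obtain
\begin{equation}\label{flux}
\omega z'(\xi)=\kappa^2\int_{-\infty}^\xi\omega z-\frac1d\int_{-\infty}^\xi EU'r,\qquad
\kappa^2\int_\R\omega z=J:=\frac1d\int_\R EU'r\le C.
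\end{equation}
In particular, $|\omega z'|\le J$.

On $[0,\xi_*+1/\e]$ we have $\omega\ge\sigma$. So on this interval $|z'|\le C$ and $\int z\le C/\kappa^2$. Averaging over subintervals of length $1/\kappa\le1/\e$ gives $z\le C/\kappa$ there. For $\xi\ge\xi_*$, the function $q$ is a decaying exponential. Hence $q\le C/\kappa$ for all $\xi\ge0$.

For $\xi\le0$, \eqref{flux} and Lemma \ref{prof}(ii) give $-z'\le Ce^{\sigma\xi}/U$. As $U$ is increasing, $z\le z(0)+C/U$, and so
\begin{equation}\label{left}
q\le Ce^{\sigma\xi}/\kappa+C\qquad(\xi\le0).
\end{equation}
This proves \eqref{res}.

It follows that $\|T\|\le C(\e+1/k)/\min\{\kappa,1\}$. Hence there is $C_1$ such that $\|T\|<1$, and thus $i(k)=1$, for all $k\ge C_1\sqrt\beta$ and small $\e$.

\emph{Step 3: a rank-one limit.} Let $k_\beta/3\le k\le C_1\sqrt\beta$, so that $\kappa$ is of order $\sqrt\e$. Define
\[
T_0r=\frac{(d-1)\beta}{4k^2}\,\alpha\int_\R U'r\,d\xi.
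\]
We show that $\|T-T_0\|\to0$ as $\e\to0$, uniformly in $k$ and in the flame. By \eqref{res}, $\|\varrho\cH^{-1}\|\le C\e/\kappa\to0$.

Consider any sequence of data with $\e\to0$, $r\ge0$ and $\|r\|\le1$. We may assume that $c\to c_\infty>0$ and $J\to J_\infty$. Then $\int U'r\to dJ_\infty$.

By Step 2, the functions $\tilde z(t)=\kappa z(t/\kappa)$ are uniformly bounded and uniformly Lipschitz on $[0,k]$. So they converge locally uniformly, along a subsequence, to a bounded function $\tilde z_\infty$ on $[0,\infty)$. By Lemma \ref{prof}(iv), $\omega(t/\kappa)\to\omega_\infty=(c_\infty/d)^2$ for $t>0$. By \eqref{res}, $\kappa^2\int_{-\infty}^0\omega z\le C\kappa\to0$. Passing to the limit in \eqref{flux} gives
\[
\omega_\infty\tilde z_\infty'(t)=\omega_\infty\int_0^t\tilde z_\infty-J_\infty\qquad(t>0).
\]
The only bounded solution is $\tilde z_\infty=(J_\infty/\omega_\infty)e^{-t}$. Together with \eqref{left}, this shows that the uniformly bounded functions $\kappa q(t/\kappa)$ converge to $(dJ_\infty/c_\infty)e^{-t}$ for $t>0$, and to $0$ for $t<0$.

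In the variable $t=kx=\kappa\xi$, the operator $kN$ has the kernel $(d-1)c\,(G_c^k)'(t/k)$. By \eqref{ker}, this kernel is bounded by $Ce^{-|t|/2}$ and converges to $-\frac12(d-1)c_\infty\,{\rm sgn}(t)e^{-|t|}$. Dominated convergence gives
\[
\kappa k\,Nq\to\frac{d-1}2\,dJ_\infty\int_0^\infty e^{-2t}\,dt=\frac{d-1}4\,dJ_\infty,
\]
boundedly, and locally uniformly in $\xi$. Since $\kappa k=k^2/\beta$ and $\alpha\le Ce^{-2\sigma|\xi|}$, we obtain $\|\alpha Nq-T_0r\|\to0$. Splitting a general $r$ into its positive and negative parts proves that $\|T-T_0\|\to0$.

The operator $T_0$ has rank one and bounded norm. By Lemma \ref{prof}(iv), its nonzero eigenvalue is
\[
\lambda=\frac{(d-1)\beta}{4k^2}\int U'\alpha=\frac{k_\beta^2}{k^2}(1+o(1)).
\]
In the ranges of the statement, $\lambda$ stays away from $1$. So $(I-T_0)^{-1}=I+T_0/(1-\lambda)$ is uniformly bounded. For small $\e$, the operator $I-T$ is therefore invertible and has the same index as $I-T_0$, namely ${\rm sgn}(1-\lambda)$.
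\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-arr}]
We may assume that $\delta\le1/5$. Given $\ell$, let $n$ be the largest integer with $p=\ell/n\ge(1+\delta)2\pi/k_\beta$. Then $k_1=2\pi/p$ satisfies
\[
\frac{k_\beta}3\le\frac{k_\beta}{2(1+\delta)}\le k_1\le\frac{k_\beta}{1+\delta},\qquad k_2=3k_1\ge(1+\delta)k_\beta.
\]
For hexagons and squares, the hypotheses likewise give $k_\beta/3\le k_1\le k_\beta/(1+\delta)$ and $k_2\ge(1+\delta)k_\beta$. In all three cases, Propositions \ref{index} and \ref{crit} yield the required flame.
\end{proof}

\end{document}
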